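# The Frobenius manifold of a hard Lefschetz manifold is algebraic and determined by the cohomology ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merkulov attached a formal Frobenius manifold to every closed symplectic manifold with the hard Lefschetz property. We compute it from the cohomology ring. It is a germ of one global algebraic Frobenius supermanifold, which does not depend on the symplectic form and whose domain of regularity is exactly the hard Lefschetz locus. We also determine when the structure is trivial, and give the potential in closed form for surfaces and for six-manifolds with $b_1=0$.

## 1. Introduction

### Known results

Let $(M^{2m},\omega)$ be a closed connected symplectic manifold with the hard Lefschetz property. Merkulov [Me] proved the $d\Delta$-lemma for $M$. Using the construction of Barannikov–Kontsevich [BK] and Manin [Ma], he obtained a *formal* Frobenius manifold on $H^*(M,\mathbb C)$. Its potential is defined by solving infinitely many differential equations on $M$. His formality theorem concerns complexes only: the de Rham algebra of $M$ need not be formal [Ca].

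The strongest related results known to me are these.

* For Kähler manifolds, Cao and Zhou proved convergence near the origin by elliptic estimates, and identified the structure with a Dolbeault analogue [CZ1, CZ2]. They also proved invariance under quasi-isomorphisms of dGBV algebras [CZ3].
* In physics, Bershadsky and Sadov [BS] had studied the corresponding theory for deformations by $(1,1)$-classes. They found a flat connection on the Kähler cone and a tree-level description by massless modes, and argued for independence of the Kähler class up to the square of the volume.
* Lin and Yang [LY] extended the formal construction to transversely symplectic foliations. Cirici and Horel [CH] proved that its chain-level refinement is formal in the Kähler case.
* Dotsenko, Shadrin and Vallette [DSV] constructed a homotopy hypercommutative structure for every Poisson manifold, using contraction with the Poisson bivector to trivialize $\Delta$. Guan and Muro [GM] proved that this structure is trivial. Merkulov's normalization is different, and Theorem C shows that the triviality does not carry over to it.

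### New results

Let $H=\bigoplus_{k=0}^{2m}H^k$, with $m\ge1$ and $H^0=\mathbb C$, be a finite-dimensional graded-commutative algebra. Assume that a trace $\int:H^{2m}\to\mathbb C$ gives it Poincaré duality. A class $\omega\in H^2$ is *Lefschetz* if all the maps $\omega^k:H^{m-k}\to H^{m+k}$ are bijective. We assume that such a class exists.

Write $\Lambda=\Lambda_\omega$ for the dual Lefschetz operator on $H$, and put $v(a)=\int a^m/m!$ for $a\in H^2$.

Choose a homogeneous basis $e_0=1,e_1,\dots$ and coordinates $t^i$ of the same parity as $e_i$. Put $t=\sum t^ie_i$, and let $t_k$ be its component in $H^k$. Define
$$D(t_2)=\prod_{k=1}^m\det\big(t_2^k:H^{m-k}\to H^{m+k}\big),\qquad \mathcal O=\mathbb C[t^i][D^{-1}],\qquad U=\operatorname{Spec}\mathcal O .$$
Thus $U$ is the open part of the superspace $H$ where $t_2$ is Lefschetz. We multiply vector fields by the rule
$$(X\circ Y)t=Xt\cdot Yt .$$
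Let $P_-$ denote projection onto the strictly negative powers of a variable $z$.

**Theorem A.**

1. *There is a regular metric $g$ on $U$, depending only on $(H,\int)$, that makes $(U,\circ,g)$ a Frobenius supermanifold with flat unit $\partial/\partial t^0$.*

2. *For each Lefschetz class $\omega$ there are an étale map $x:U\to H$ with $x(\omega)=0$ and a function $\Phi_\omega\in\mathcal O$ such that, for flat vector fields $X,Y,Z$,*
$$v(\omega)^2g(X,Y)=\int Xx\cdot Yx,\qquad v(\omega)^2g(X\circ Y,Z)=XYZ\,\Phi_\omega .$$
*Their Taylor series in $\tau=t-\omega$ are given by*
$$1+\sum_{n\ge1}J_nz^{-n}=\sum_{n\ge0}\Big(P_-\big(1-e^{z\Lambda}e^{-\tau/z}e^{-z\Lambda}\big)\Big)^n1,\tag{1.1}$$
$$x=J_1,\qquad \Phi_\omega=\frac12\int(J_1J_2-J_3).\tag{1.2}$$

3. *The fields $E_1=\sum(1-\frac12\deg e_i)\,x^i\partial_{x^i}$ and $E_2=\sum(x^i-\omega^i)\partial_{x^i}$ are Euler fields. We have $E_1\Phi_\omega=(3-m)\Phi_\omega$, and $E_2(XYZ\,\Phi_\omega)=0$ for flat $X,Y,Z$.*

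4. *The metric $g$ does not extend as a nondegenerate holomorphic metric to a neighbourhood of any point outside $U$.*

**Theorem B.** *Let $(M,\omega)$ be a closed connected symplectic manifold with the hard Lefschetz property, and let $H=H^*(M,\mathbb C)$. Merkulov's formal Frobenius manifold is the completion of $(U,\circ,v(\omega)^2g)$ at $[\omega]$. His flat coordinates are $x$ and his potential is $\Phi_\omega$.*

So Merkulov's potential depends only on $(H,\int,[\omega])$, even when $M$ is not formal. It converges without any Kähler hypothesis. It is an algebraic function of the flat coordinates, because $x$ is étale and $\Phi_\omega$ is regular. The structures of different hard Lefschetz forms on $M$ are analytic continuations of one another, up to a constant factor in the metric, whether or not the forms are deformation equivalent.

**Theorem C.** *We have*
$$\Phi_\omega=\frac16\int x^3+\Big(\frac16\int x^3\,\Lambda x-\frac18\int x^2\,\Lambda(x^2)\Big)+O(x^5).\tag{1.3}$$
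*The following conditions are equivalent and independent of $\omega$:*

* *(a) $\Phi_\omega=\frac16\int x^3$;*
* *(b) the germ of $\Phi_\omega$ at $x=0$ extends to an entire function of $x$;*
* *(c) the quartic term in (1.3) vanishes;*
* *(d) $\Lambda$ is a differential operator of order at most two on the algebra $H$.*

*They imply:*

* *(e) $H^2$ has a semisimple Jordan algebra structure for which $v=\mathrm{const}\cdot\prod N_i^{k_i}$, where the $N_i$ are the generic norms of the simple factors and the $k_i$ are positive integers.*

*Conversely, (e) implies (a) if $H$ is generated by $H^2$, or if $m=3$ and $H^1=0$.*

Section 6 shows that the structure is nontrivial for every surface of genus at least two. For the blow-up of $\mathbb{CP}^3$ at a point, the potential is not even rational.

**Sources of the methods.** Section 3 uses Barannikov's method of opposite subspaces [Ba]. Formula (1.1) is a Givental transformation [Gi] by $e^{z\Lambda}$, in line with the principle that changing the trivialization of $\Delta$ acts through Givental's group [KMS]. Iritani [Ir] used hard Lefschetz to prove a transversality statement related to Lemma 1. Conjugation by the exponential of the Poisson contraction appears in [FM, DSV]. Links between Jordan algebras and Lefschetz algebras appear in [LL, NW], and the differentiation of $\log v$ in Section 7 follows ideas of Koecher [Ko].

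## 2. A splitting lemma

For a supercommutative $\mathbb C$-algebra $R$, put $H_R=R\otimes H$, with the Koszul sign rule. Operators on $H$ and the trace are extended $R$-linearly. Vector fields act on coefficients. Elements of $H_R$ also denote multiplication operators.

We recall some standard $\mathfrak{sl}_2$ theory. Put $h=\deg-m$, and let $L$ be multiplication by a Lefschetz class $\omega$. Then $\Lambda$ is the unique operator of degree $-2$ with $[L,\Lambda]=h$. If $a\in H^{m-k}$ is primitive, meaning $L^{k+1}a=0$, then
$$\Lambda L^ja=j(k-j+1)L^{j-1}a.\tag{2.1}$$
For the Poincaré pairing, $L$ is self-adjoint and $h$ is skew-adjoint. By uniqueness, $\Lambda$ is self-adjoint.

Let $p\in H^{2m}$ satisfy $\int p=1$. The Weyl element $w=e^Le^{-\Lambda}e^L$ is self-adjoint, and
$$wh=-hw,\qquad w^2=(-1)^h,\qquad w1=v(\omega)p .$$
Conjugating $w$ by $z^{-h/2}$ gives $e^{L/z}e^{-z\Lambda}e^{L/z}=z^{-h}w$. Hence, for even $t\in H_R$,
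$$z^he^{t/z}=w\,e^{-\omega/z}\,e^{z\Lambda}\,e^{(t-\omega)/z}.\tag{2.2}$$
All this remains valid for even $\omega\in R\otimes H^2$ with $D(\omega)$ invertible, since the Lefschetz decomposition uses only the inverses of the maps $L^k:H_R^{m-k}\to H_R^{m+k}$.

Put
$$\mathcal H=H_R((z^{-1})),\quad \mathcal H_+=H_R[z],\quad \mathcal H_-=z^{-1}H_R[[z^{-1}]],\quad \mathcal N=z^{-1}H_R[z^{-1}].$$
We give $z^r(R\otimes H^k)$ the *weight* $2r+k$.

**Lemma 1.** *If $t\in H_R$ is even and $D(t_2)$ is invertible, then $\mathcal H=z^he^{t/z}\mathcal H_+\oplus\mathcal H_-$.*

*Proof.* The scalars $e^{\pm t_0/z}$ preserve $\mathcal H_-$, so we may assume $t_0=0$. Take $\omega=t_2$ and $\tau=t-\omega$, and put
$$G=e^{z\Lambda}e^{\tau/z}e^{-z\Lambda},\qquad K=P_-(1-G^{-1}).\tag{2.3}$$
The operator $we^{-\omega/z}$ maps $\mathcal H_-$ onto itself, and $e^{-z\Lambda}$ maps $\mathcal H_+$ onto itself. By (2.2), we must prove $\mathcal H=G\mathcal H_+\oplus\mathcal H_-$.

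Since $G^{\pm1}$ are Laurent polynomials, it suffices to prove $H_R[z^{\pm1}]=G\mathcal H_+\oplus\mathcal N$. This says that $P_-G^{-1}=1-K$ is bijective on $\mathcal N$.

The operators $z\Lambda$ and $P_-$ preserve weight, and $\tau_k/z$ changes it by $k-2$. Each monomial in $K^n$ contains at least $n$ factors $\tau_k/z$, each with $k=1$ or $k\ge3$. Put $b=\dim H^1$. Since $\tau_1$ has $b$ coefficients, all odd, a nonzero monomial contains at most $b$ factors with $k=1$. So $K^n$ raises weight by at least $n-2b$.

Weights in $\mathcal N$ are at most $2m-2$. Thus $K$ is locally nilpotent on $\mathcal N$, and $1-K$ is bijective. ∎

Consequently there is a unique $\zeta\in H_R[z]$ such that
$$\Psi:=z^he^{t/z}\zeta=p+\Psi_1z^{-1}+\Psi_2z^{-2}+\cdots.\tag{2.4}$$
By uniqueness, $\zeta$ is even, independent of $t_0$, and compatible with change of $R$.

Take $R=\mathcal O$ with the generic element $t$. Put $\zeta_0=\zeta|_{z=0}$ and define
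$$g(X,Y)=\int Xt\cdot Yt\cdot\zeta_0^2 .\tag{2.5}$$
This definition involves no choice of Lefschetz class.

## 3. Proof of Theorem A

### The series $J$

Fix a Lefschetz class $\omega\in H^2$ and put $\tau=t-\omega$. Define
$$\mathcal E=e^{z\Lambda}e^{\tau/z}\mathcal H_+,\qquad J=v(\omega)\,e^{z\Lambda}e^{\tau/z}\zeta=v(\omega)\,e^{\omega/z}w^{-1}\Psi .\tag{3.1}$$
By Lemma 1 and (2.2), $\mathcal H=\mathcal E\oplus\mathcal H_-$, and
$$J\text{ is the unique element of }\mathcal E\cap(1+\mathcal H_-).\tag{3.2}$$
This holds at every $R$-point of $U$.

Write $J=1+\sum J_nz^{-n}$, and define $x$ and $\Phi_\omega$ by (1.2). They are regular on $U$, and
$$x-\omega=v(\omega)\,w^{-1}\Psi_1.\tag{3.3}$$

Define $G$ and $K$ by (2.3). The condition $J\in\mathcal E$ reads $P_-G^{-1}J=0$, which is $J=1+KJ$. Since $K$ vanishes at $\tau=0$, iteration gives the Taylor expansion (1.1). In that expansion each factor $z^{-1}$ comes with a factor $\tau$. Hence $J_n=O(\tau^n)$ and $\Phi_\omega=O(\tau^3)$.

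### The metric is nondegenerate

It suffices to show that $\zeta_0$ is a unit of $\mathcal O\otimes H$. For this we check that its $H^0$-component is nonzero at every complex point $t$ of $U$.

We may assume $t_0=0$ and use (3.1) with $\omega=t_2$. Then $\tau$ has only components of degree at least four, so $K$ and $e^{-\tau/z}-1$ strictly increase weight. The sum $J=\sum K^n1$ is therefore finite, and
$$v(t_2)\zeta=e^{-\tau/z}e^{-z\Lambda}J=1+(\text{terms of positive weight}).$$
So the $H^0$-component of $\zeta_0$ is $1/v(t_2)\neq0$.

### Parts (1) and (2)

Define $\sigma:\mathcal E\to H_{\mathcal O}$ by $\sigma(e^{z\Lambda}e^{\tau/z}f)=f|_{z=0}$. Its kernel is $z\mathcal E$, so $\sigma$ is injective on $\mathcal E\cap z\mathcal H_-$. For any vector field $X$, the operator $zX$ preserves $\mathcal E$, and
$$\sigma(zXF)=Xt\cdot\sigma(F).$$

Consider the pairing $\langle F,F'\rangle=\int F(-z)F'(z)$. It is preserved by $e^{z\Lambda}$ and by $e^{\tau/z}$. So it takes values in $\mathcal O[z]$ on $\mathcal E$, while on $z\mathcal H_-$ it takes values in $\mathcal O[[z^{-1}]]$. On $\mathcal E\cap z\mathcal H_-$ it is therefore independent of $z$.

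Both $J$ and $zXJ$ lie in $\mathcal E\cap z\mathcal H_-$. Evaluating $\langle zXJ,zYJ\rangle$ at $z=\infty$ and at $z=0$ gives
$$\int Xx\cdot Yx=v(\omega)^2g(X,Y).$$
Thus $x$ is étale and $g$ is flat. The flat fields are those for which $Xx$ is constant. The unit field is flat, because $\partial J/\partial t^0=J/z$ gives $\partial x/\partial t^0=1$.

For flat $X,Y$ we have $XYx=0$, so $z^2XYJ\in\mathcal E\cap z\mathcal H_-$. This element has the same image under $\sigma$ as $z(X\circ Y)J$. Therefore
$$zXYJ=(X\circ Y)J,\qquad\text{that is,}\qquad XYJ_{n+1}=(X\circ Y)J_n.\tag{3.4}$$

The coefficient of $z^{-2}$ in $\langle J,zXJ\rangle$ vanishes:
$$\int(XJ_3-x\cdot XJ_2+J_2\cdot Xx)=0.$$
Differentiating (1.2) now gives
$$X\Phi_\omega=\int J_2\cdot Xx.\tag{3.5}$$
With (3.4), this yields
$$XYZ\,\Phi_\omega=\int(X\circ Y)x\cdot Zx=v(\omega)^2g(X\circ Y,Z).$$
The product is supercommutative and associative by its definition. This proves (1) and (2).

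### Part (3)

For $\lambda,\mu\in\mathbb C^*$ put $\varphi(t)=\lambda\mu^{\deg}t$. Uniqueness in (2.4) gives
$$\zeta(\varphi t,\lambda z)=\lambda^{-m}\mu^{\deg-2m}\zeta(t,z),\qquad \Psi(\varphi t,\lambda z)=(\lambda\mu)^{\deg-2m}\Psi(t,z).$$
By (3.3), (2.5) and the definition of the product,
$$\varphi^*(x-\omega)=\lambda(\lambda\mu)^{-\deg}(x-\omega),\qquad \varphi^*g=\lambda^2(\lambda\mu)^{-2m}g,\qquad \varphi_*X\circ\varphi_*Y=\lambda\,\varphi_*(X\circ Y).$$
The one-parameter groups $\mu=\lambda^{-1/2}$ and $\mu=\lambda^{-1}$ are generated by $E_1$ and $E_2$, which are therefore Euler fields. These groups scale the tensor $g(X\circ Y,Z)$ by $\lambda^{3-m}$ and $\lambda^3$ respectively. Since $\Phi_\omega=O(x^3)$, both identities follow.

### Part (4)

Suppose that $g$ extends nondegenerately to the superdomain $W$ over a small polydisc around a complex point $q$. We show that $q_2$ is Lefschetz.

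The extended metric is flat, so after shrinking $W$ it has flat coordinates. On the connected set $W\cap U$, the map $x$ is an invertible affine function of these coordinates. Hence $x$ extends to a coordinate system on $W$. The product also extends, because it is constant in the coordinates $t$.

By induction every $J_n$ extends to $W$. Indeed, if $J_n$ extends, then (3.4) prescribes holomorphic second derivatives for $J_{n+1}$. The integrability conditions hold on $W$ by continuity. The Poincaré lemma gives a solution on $W$, which differs from $J_{n+1}$ on $W\cap U$ by an affine function.

For flat $X$, the series $e^{-\tau/z}e^{-z\Lambda}zXJ$ has no negative powers of $z$ on $W\cap U$, hence none on $W$. Evaluate at $q$ and work over $R=\mathbb C$. The $\mathbb C[z]$-module $e^{z\Lambda}e^{(q-\omega)/z}H[z]$ then contains an element $a+O(z^{-1})$ for every $a\in H$. So it spans $\mathcal H$ together with $\mathcal H_-$. By (2.2),
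$$z^he^{q/z}H[z]+\mathcal H_-=\mathcal H .$$
As in Lemma 1, we may discard $q_0$. Thus the map
$$\Theta:H[z]\to H[z^{\pm1}]/z^{-h}\mathcal N,\qquad f\mapsto e^{q/z}f,$$
is surjective.

The weight $n$ parts of its source and target are, respectively,
$$\bigoplus_{k\le n,\ k\equiv n\ (2)}H^k\qquad\text{and}\qquad\bigoplus_{k\ge 2m-n,\ k\equiv n\ (2)}H^k .$$
They have equal dimension by Poincaré duality. Moreover $\Theta$ is the sum of the weight-preserving map $\Theta_0$ induced by $e^{q_2/z}$ and a weight-increasing map. Modulo weights greater than $m$, it is therefore a surjective block-triangular matrix with square diagonal blocks. So $\Theta_0$ is bijective in weights at most $m$.

Let $a\in H^{m-k}$ satisfy $q_2^ka=0$. Then $e^{q_2/z}a$ has no component of degree at least $m+k$, so $\Theta_0a=0$ and $a=0$. Hence $q_2$ is Lefschetz. ∎

## 4. Proof of Theorem B

### Merkulov's construction

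Let $\Omega$ be the complex de Rham algebra of $M$. We also write $L,\Lambda$ for the pointwise Lefschetz operators on forms. Here $\Lambda$ is contraction with a bivector. It is self-adjoint for $\int_M\alpha\wedge\beta$ and has *order at most two*: its triple commutators with multiplication operators vanish.

Put $\Delta=[\Lambda,d]$. Merkulov uses a nonzero constant multiple $c\Lambda$ in place of $\Lambda$, which amounts to replacing $\omega$ by $\omega/c$. In Darboux coordinates one sees that $[\Lambda,\Delta]=0$, so
$$e^{z\Lambda}\,d\,e^{-z\Lambda}=d+z\Delta.\tag{4.1}$$

Denote Merkulov's formal flat coordinates by $s^i$. Put $s=\sum s^ie_i$ and $\mathfrak m=(s^i)$. He chooses an even $\Gamma\in\mathfrak m\,\Omega[[s]]$ with
$$d\Gamma+\tfrac12[\Gamma\bullet\Gamma]=0,\qquad \Gamma-\sum s^ic_i\in\operatorname{Im}\Delta .$$
Here $c_i$ represents $e_i$ and $dc_i=\Delta c_i=0$. In particular $\Delta\Gamma=0$, and $[\Gamma\bullet\,\cdot\,]$ is the commutator $[\Delta,\Gamma]$.

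Put $d_\Gamma=d+[\Gamma\bullet\,\cdot\,]$. Since $\Delta$ has order at most two, the Maurer–Cartan equation gives
$$e^{-\Gamma/z}(d+z\Delta)e^{\Gamma/z}=d_\Gamma+z\Delta.\tag{4.2}$$
In particular $(d+z\Delta)e^{\Gamma/z}=0$.

Merkulov's metric is $\int Xs\cdot Ys$. His product of constant fields $X,Y$ is the field $Z$ such that
$$X\Gamma\cdot Y\Gamma=Z\Gamma+d_\Gamma\beta\quad\text{for some }\beta\in\Omega[[s]].\tag{4.3}$$
His potential is the potential of this structure that has no terms of order less than three.

### Two lemmas

**Lemma 2.** *There is a degree-preserving linear map $\rho:\Omega\to H$ that sends each closed form to its class and satisfies $\rho\Lambda=\Lambda\rho$ and $\rho d=\rho\Delta=0$.*

*Proof.* As in [Ya], every primitive class $a\in H^{m-k}$ has a closed primitive representative. Indeed, if $\alpha$ represents $a$, then $L^{k+1}\alpha$ is exact. Since $L^{k+1}:\Omega^{m-k-1}\to\Omega^{m+k+1}$ is onto, we can write $L^{k+1}\alpha=dL^{k+1}\gamma$. Then $\alpha-d\gamma$ is primitive.

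Choose such representatives $\iota(a)$ linearly, and put $\iota(L^ja)=L^j\iota(a)$ for $0\le j\le k$. By (2.1), which also holds for forms, $\iota\Lambda=\Lambda\iota$. Define $\rho$ by
$$\int\rho(\alpha)\,a=\int_M\alpha\wedge\iota(a)\qquad(a\in H).$$
It sends closed forms to their classes, so $\rho d=0$. Self-adjointness gives $\rho\Lambda=\Lambda\rho$. Finally $\rho\Delta=\Lambda\rho d-\rho d\Lambda=0$. ∎

**Lemma 3.** *Let $A$ be a supercommutative $\mathbb C$-algebra. Let $\Lambda$ be an even nilpotent operator on $A$ of order at most two, with $\Lambda1=0$. For every even $\Gamma\in\mathfrak mA[[s]]$ there is an even $S\in\mathfrak mA[[s]]$ such that the operator*
$$T=e^{-S/z}\,e^{-z\Lambda}\,e^{\Gamma/z}$$
*on $A[z^{\pm1}][[s]]$ preserves $A[z][[s]]$. Moreover $T1\equiv1 \pmod{\mathfrak m}$.*

*Proof.* Double commutators of $\Lambda$ with multiplication operators are multiplication operators. Consider the Hamilton–Jacobi equation
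$$\partial_rS_r=-\tfrac12[[\Lambda,S_r],S_r],\qquad S_0=\Gamma .$$
Its right side is quadratic, so it has a solution in $\mathfrak mA[r][[s]]$, constructed order by order in $s$.

Put $T_r=e^{-S_r/z}e^{-rz\Lambda}e^{\Gamma/z}$. We have
$$e^{-S_r/z}\Lambda e^{S_r/z}=\Lambda+\frac{[\Lambda,S_r]}z+\frac{[[\Lambda,S_r],S_r]}{2z^2},$$
and therefore
$$\partial_rT_r=-(z\Lambda+[\Lambda,S_r])\,T_r,\qquad T_0=1 .$$
Modulo any power of $\mathfrak m$, the operator $T_r$ is polynomial in $r$. The last equation contains no negative powers of $z$, so by induction each coefficient of this polynomial preserves polynomials in $z$. Take $S=S_1$. Modulo $\mathfrak m$ we have $T1=e^{-z\Lambda}1=1$. ∎

### Identification of the two structures

Apply Lemma 3 to $\Omega$ and Merkulov's $\Gamma$. By (4.1) and (4.2), the form $e^{-z\Lambda}e^{\Gamma/z}=e^{S/z}\,T1$ is $d$-closed. Thus
$$dS\cdot T1+z\,d(T1)=0.$$
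Setting $z=0$ and using that $T1$ is a unit, we get $dS=0$.

Put $\tau=[S]\in\mathfrak mH[[s]]$. Then $t=[\omega]+\tau$ is a point of $U$ over each ring $\mathbb C[[s]]/\mathfrak m^n$. The following statements are understood modulo each $\mathfrak m^n$, with $\mathcal E$ and $J$ evaluated at this point.

Suppose that $c\in\Omega[z][[s]]$ and that $e^{\Gamma/z}c$ is $(d+z\Delta)$-closed. Then $e^{S/z}\,Tc$ is $d$-closed, and hence so is $Tc$. By Lemma 2,
$$\rho(e^{\Gamma/z}c)=e^{z\Lambda}\rho(e^{S/z}\,Tc)=e^{z\Lambda}e^{\tau/z}[Tc]\in\mathcal E.\tag{4.4}$$

Take $c=1$. Lemma 2 also gives $\rho(e^{\Gamma/z})=1+s/z+O(z^{-2})$. By (3.2),
$$J=\rho(e^{\Gamma/z}),\qquad\text{and so}\qquad x=s .$$
Thus $s\mapsto[\omega]+\tau(s)$ is the formal inverse of the étale map $x$. This identifies the flat coordinates and the metrics.

For the products, let $X,Y,Z,\beta$ be as in (4.3), and put $c=XY\Gamma-\Delta\beta$. By (4.2),
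$$(z^2XY-zZ)\,e^{\Gamma/z}=z\,e^{\Gamma/z}c+(d+z\Delta)(e^{\Gamma/z}\beta).$$
The left side is $(d+z\Delta)$-closed, so $e^{\Gamma/z}c$ is closed too. Applying $\rho$ and using (3.4) and (4.4), we obtain
$$z(X\circ Y-Z)J\in z\mathcal E .$$
Applying $\sigma$ gives $(X\circ Y-Z)t\cdot\zeta_0=0$, so $Z=X\circ Y$.

The two potentials now have the same third derivatives and no terms of order less than three. Hence they are equal. ∎

## 5. The equivalences in Theorem C

**The quartic term.** In (1.1), a term with $n$ factors $\tau$ and $r$ factors $\Lambda$ carries $z^{r-n}$. So the terms of $J_1$ of order at most two, and those of $J_2$ of order at most three, contain $\Lambda$ at most once.

To compute them, replace $\Lambda$ by $\varepsilon\Lambda$ with $\varepsilon^2=0$. The series (1.1) is still the unique formal solution of $J=1+KJ$, so it is still characterized by (3.2). Let $\kappa_n(\tau)$ be the value on $1$ of the $n$-fold commutator $[\cdots[\Lambda,\tau],\dots,\tau]$. Then
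$$e^{\varepsilon z\Lambda}e^{\tau/z}(1-\varepsilon\kappa_1)=e^{\tau/z}\Big(1+\varepsilon\sum_{n\ge2}\frac{\kappa_n}{n!}z^{1-n}\Big),$$
so this element is the required solution. Returning to $\Lambda$, we find
$$x=\tau+\tfrac12\kappa_2(\tau)+O(\tau^3),\qquad J_2=\tfrac12x^2+\tfrac16\kappa_3(x)+O(x^4),$$
where
$$\kappa_3(x)=\Lambda(x^3)-3x\Lambda(x^2)+3x^2\Lambda x .$$
By (3.5), the quartic term of $\Phi_\omega$ has gradient $\kappa_3(x)/6$. It therefore equals $\frac1{24}\int x\,\kappa_3(x)$. Self-adjointness of $\Lambda$ gives (1.3).

**(c) implies (d).** If the quartic term vanishes, then $\kappa_3(x)=0$. By polarization, $[[[\Lambda,a],b],c](1)=0$ for all $a,b,c\in H$. This says that each $[[\Lambda,a],b]$ is a multiplication operator, which is (d).

**(d) implies (a).** Apply Lemma 3 with $A=H$ and $\Gamma=s$. It gives $e^{s/z}=e^{z\Lambda}e^{S/z}\,T1$. By (3.2), $J=e^{s/z}$ at $t=\omega+S$. Then (1.2) gives $x=s$ and $\Phi_\omega=\frac16\int x^3$.

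**The remaining implications.** Clearly (a) implies (b) and (c). Under (b), the third derivatives of $\Phi_\omega$ are entire. By Theorem A(3) they are invariant under dilations centred at $x=\omega$. So they are constant, which gives (a).

Finally, (a) says that $\circ$ is parallel for $g$ near $\omega$. Since $U$ is connected, this holds near one point if and only if it holds everywhere. So the conditions do not depend on $\omega$.

## 6. Closed formulas

Put $\Phi'=\Phi_\omega-\frac16\int x^3$. It is independent of $x_0$, by the unit axiom. It also satisfies $E_1\Phi'=(3-m)\Phi'$.

### Surfaces

Let $m=1$ and $\int\omega=1$, and write $x=x_0+x_1+r\omega$. Homogeneity under $E_1$ shows that $\Phi'$ is quartic in $x_1$. The identity for $E_2$ shows that its dependence on $r$ is the factor $(1-r)^{-1}$. Formula (1.3) fixes the value at $r=0$. Hence
$$\Phi_\omega=\frac16\int x^3-\frac{\big(\int x_1^2\big)^2}{8(1-r)} .$$
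The expression $\int x_1^2$ is a nondegenerate quadratic form in $b_1$ odd variables. Its square is nonzero exactly when $b_1\ge4$. So Merkulov's structure on a closed oriented surface is nontrivial exactly when the genus is at least two.

### Dimension six

Let $m=3$ and $H^1=0$. The variables $x_3,x_4,x_6$ have negative degree for $E_1$, so $\Phi'$ depends only on $x_2$.

On the locus $t=t_2$, the solution of (2.4) is $\zeta=1/v(t)$. Thus
$$\Psi_1=\frac{t^2}{2v(t)},\qquad \Psi_2=\frac t{v(t)} .$$
By (3.3), $x$ maps this locus locally isomorphically onto $H^2$.

By (3.1), $J_2-\omega x+\frac12\omega^2=v(\omega)w^{-1}\Psi_2$. Also $w$ is self-adjoint and $w^2=-1$ on even classes. So, modulo differentials of polynomials of degree at most two in $x$, equation (3.5) gives
$$d\Phi_\omega\equiv-v(\omega)^2\int\Psi_2\,d\Psi_1=v(\omega)^2\,\frac{dv}{v^2}.$$

Under the identification $H^4=(H^2)^*$, we have $\Psi_1=d\log v(t)$. The *multiplicative Legendre transform* $v_*$ of $v$ is defined by $v_*(d\log v(t))=1/v(t)$; see [EKP]. We have proved
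$$\Phi_\omega|_{H^2}\equiv-v(\omega)^2\,v_*\!\left(\frac{w(x-\omega)}{v(\omega)}\right)\tag{6.1}$$
modulo polynomials of degree at most two. This determines $\Phi'$, and hence $\Phi_\omega$.

For the blow-up of $\mathbb{CP}^3$ at a point, $v=(a^3+b^3)/6$ in suitable coordinates. Then
$$v_*(y_1,y_2)=\tfrac29\big(y_1^{3/2}+y_2^{3/2}\big)^2 .$$
So the potential need not be a rational function of the flat coordinates.

## 7. The Jordan criterion in Theorem C

We use the following standard facts about finite-dimensional complex Jordan algebras [Ja]. An algebra with no nonzero nil ideal is a product of simple algebras. On a simple algebra, the associative symmetric bilinear forms are the multiples of $\operatorname{tr}(a*b)$, where $\operatorname{tr}$ is the generic trace. Its generic norm $N$ is irreducible and satisfies $d\log N_t(b)=\operatorname{tr}(t^{-1}*b)$.

### (d) implies (e)

Put $V=H^2$ and $\ell(a)=\Lambda a\in\mathbb C$ for $a\in V$. By (d), $\delta_a=[\Lambda,a]-\ell(a)$ is a derivation of $H$ of degree zero. Define
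$$a*b=-\tfrac12\delta_ab .$$
This product on $V$ is commutative. It has unit $\omega$, because $\delta_\omega=-\deg$.

The operator $[\Lambda,a]$ is skew-adjoint, so $\int\delta_ac=-2\ell(a)\int c$ for all $c\in H$. Taking $c=t^m/m!$ gives
$$dv_t(a*t)=\ell(a)\,v(t)\qquad(a,t\in V).\tag{7.1}$$

Let $f=\log v$ near $\omega$, and put $B(a,b)=\ell(a*b)$. Evaluating the identity $df_t(a*t)=\ell(a)$ and its first two derivatives at $\omega$ gives
$$f'=\ell,\qquad f''=-B,\qquad f'''(a,b,c)=B(a*c,b)+B(a*b,c).$$
Symmetry of $f'''$ shows that each operator $T_c:a\mapsto c*a$ is self-adjoint for $B$.

The form $B$ is nondegenerate. Indeed, $B(\omega,\omega)=m$, and the orthogonal complement of $\omega$ is the primitive space $\ker\ell$. This space is zero if $m=1$. If $m\geq2$, then on it $B$ is a nonzero multiple of $\int ab\,\omega^{m-2}$, which is nondegenerate by hard Lefschetz.

In the rest of this subsection, powers are defined by $b^0=\omega$ and $b^{n+1}=b*b^n$. By (7.1), the $B$-gradient $\gamma$ of $f$ at $t$ satisfies $\gamma*t=\omega$. At $t=\omega-b$, with $b$ small, it is therefore $\sum_{n\ge0}b^n$. Hence
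$$\log v(\omega-b)=\log v(\omega)-\sum_{n\ge1}\frac{\ell(b^n)}n,\tag{7.2}$$
and the gradient of $\ell(b^5)$ is $5b^4$.

On the other hand, $\ell(b^5)=B(b^2*b^2,b)$, and direct differentiation gives the gradient $b^2*b^2+4b^4$. So $b^4=b^2*b^2$. Differentiating this identity gives
$$T_{b^3}+T_bT_{b^2}+2T_b^3=4T_{b^2}T_b .$$
Subtracting the adjoint identity gives $5[T_b,T_{b^2}]=0$. Thus $V$ is a Jordan algebra.

If $b$ is nilpotent, (7.2) shows that the polynomial $r\mapsto v(\omega-rb)$ is the exponential of a polynomial. So it is constant, and $\ell(b)=0$. Every nil ideal therefore lies in the kernel of $B$ and is zero. Hence $V$ is semisimple.

It follows that $\ell=\sum k_i\operatorname{tr}_i$ with all $k_i\neq0$. By (7.2), $v=v(\omega)\prod N_i^{k_i}$ near $\omega$. Since $v$ is a polynomial and the $N_i$ are irreducible, the $k_i$ are positive integers.

### The converse

Assume (e). Let $\omega_0$ be the Jordan unit and put $\ell=\sum k_i\operatorname{tr}_i$. The formula for $d\log N_i$ shows that (7.1) holds. In particular $\ell(\omega_0)=m$.

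Suppose first that $H$ is generated by $V=H^2$. Define an operator $\Lambda'$ of order at most two on $\operatorname{Sym}V$ by the generating identity
$$\Lambda'e^t=(\ell(t)-t*t)\,e^t\qquad(t\in V).$$
The kernel of $\operatorname{Sym}V\to H$ is the radical of the pairing determined by $(e^t,e^u)=v(t+u)$. By (7.1),
$$(\Lambda'e^t,e^u)-(e^t,\Lambda'e^u)=\ell(t-u)\,v(t+u)-dv_{t+u}\big((t-u)*(t+u)\big)=0 .$$
So $\Lambda'$ is self-adjoint. It therefore descends to an operator on $H$ of degree $-2$ and order at most two.

Differentiating the generating identity in the direction $\omega_0$ gives
$$[\Lambda',\omega_0]\,e^t=(m-2t)\,e^t=-h\,e^t .$$
Thus $(\omega_0,h,\Lambda')$ is an $\mathfrak{sl}_2$-triple on $H$. Hence $\omega_0$ is Lefschetz and $\Lambda'=\Lambda_{\omega_0}$. Condition (d) holds at $\omega_0$, so by Section 5 condition (a) holds for every Lefschetz class.

Finally, suppose that $m=3$ and $H^1=0$. By hard Lefschetz, the even subalgebra of $H$ is generated by $H^2$, so it satisfies (a). By (6.1), it has the same function $\Phi'$ as $H$. Hence $H$ satisfies (a). This completes the proof of Theorem C. ∎
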